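\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, latexsym}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\D{\Delta}
\def\sur{\operatorname{sp}}
\def\mc{\operatorname{mc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Remark}

\begin{document}

\begin{center}
\textbf{ON MAXIMUM CUTS OF $K_4$--FREE GRAPHS\\ WITH GIVEN DEGREES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
Abstract.
\end{center}

{\it \small
We find the sharp form of Shearer's inequality for $K_4$--free graphs. Such a graph
with $m$ edges has a cut of size at least $m/2+c\sum_v d(v)^{1/3}$, and the exponent
$1/3$ cannot be increased. The same holds if $K_4$ is replaced by any odd wheel.}

\bigskip
\section{Introduction}
\bigskip

Let $G=(V,E)$ be a finite simple graph with $n$ vertices and $m$ edges.
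We write $N(v)$ for the neighbourhood of a vertex $v$ and $d(v)=|N(v)|$ for its degree.
The maximum cut $\mc(G)$ is the largest number of edges between a subset of $V$ and its
complement, and the surplus of $G$ is
$$\sur(G)=\mc(G)-m/2 \,.$$
For $x\in\R^V$ put $Q_G(x)=\sum_{uv\in E}x_ux_v$, each edge being counted once. Then
\begin{equation}\label{sp_Q}
\sur(G)=\frac12\max_{x\in\{-1,1\}^V}\left(-Q_G(x)\right).
\end{equation}
A graph is $H$--free if it has no subgraph isomorphic to $H$. It is $d$--degenerate if
its vertices can be ordered so that each has at most $d$ earlier neighbours.
An odd wheel is an odd cycle together with a vertex joined to all vertices of the
cycle; the smallest one is $K_4$. The constants in the symbols $\ll$ and $\gg$ are
absolute unless a subscript is shown.

We are interested in how large the surplus of an $H$--free graph must be when its degrees
are known.

By a theorem of Edwards \cite{Edwards}, $\sur(G)\ge(n-1)/4$ for connected $G$.
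The surplus is additive over components, so
\begin{equation}\label{trivial}
\sur(G)\ge n/8
\end{equation}
whenever $G$ has no isolated vertices. Complete graphs show that large degrees alone
give nothing more. The situation changes when triangles are forbidden, as J.B.~Shearer
\cite{Shearer} proved.

\begin{theorem}\label{t:Shearer}
Every triangle--free graph $G$ satisfies
\begin{equation}\label{Shearer}
\sur(G)\gg\sum_{v\in V}d(v)^{1/2}.
\end{equation}
\end{theorem}

The graphs of N.~Alon \cite{Alon_Ramsey, Alon_bip} show that this is sharp.
Alon, Krivelevich and Sudakov \cite{AKS} extended (\ref{Shearer}) to graphs with sparse
neighbourhoods. In particular, it holds for $H$--free graphs, with a constant depending
on $H$, if deleting one vertex of $H$ leaves a forest.
One naturally asks whether (\ref{Shearer}) survives for other $H$, and first of all for $K_4$.

If $G$ is $d$--degenerate, $d\ge1$, and $d^-(v)$ is the number of earlier neighbours of $v$,
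then for $0<\alpha\le1$
\begin{equation}\label{degen}
\sum_{v}d(v)^{\alpha}\ge\sum_v d^-(v)^{\alpha}\ge m\,d^{\alpha-1}.
\end{equation}
Hence (\ref{Shearer}) implies the weaker bound
\begin{equation}\label{CK}
\sur(G)\gg m/\sqrt d \,.
\end{equation}
Carlson, Kolla, Li, Mani, Sudakov and Trevisan \cite{CKLMST} conjectured (\ref{CK}),
with a constant depending on $H$, for all $d$--degenerate $H$--free graphs.
This was recently disproved in \cite{Recent} for cliques $H$ of sufficiently large size,
so (\ref{Shearer}) fails for such cliques too. As far as we know, neither (\ref{Shearer})
nor (\ref{CK}) had been decided for $K_4$. In that case the best estimate of this type known
to us is due to Glock, Janzer and Sudakov \cite{GJS} (for $r\ge6$ it was improved in
\cite{Recent}).

\begin{theorem}\label{t:GJS}
Let $r\ge3$ and let $G$ be a $d$--degenerate $K_r$--free graph. Then
$$\sur(G)\gg_r m\,d^{-1+1/(r-1)}.$$
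\end{theorem}

We show that Shearer's inequality breaks down already for $K_4$, and we determine what
replaces it.

\begin{theorem}\label{t:main}
Every $K_4$--free graph $G$ satisfies
\begin{equation}\label{main_lower}
\sur(G)\gg\sum_{v\in V}d(v)^{1/3}.
\end{equation}
On the other hand, for every $\delta\in\N$ there is a $K_4$--free graph $G$ with
$n\ll\delta^{12}$ vertices, all of degree at least $\delta$, such that
\begin{equation}\label{main_upper}
\sur(G)\ll n\delta^{1/3}.
\end{equation}
\end{theorem}

Thus, if $\varphi$ is nondecreasing and $\sur(G)\ge\sum_v\varphi(d(v))$ for all $K_4$--free
graphs, then $\varphi(\delta)\ll\delta^{1/3}$. Moreover, (\ref{Shearer}) fails by a power of
the number of vertices: the graphs in (\ref{main_upper}) have
$\sur(G)\ll n^{-1/72}\sum_v d(v)^{1/2}$.

Both halves of the theorem extend to other forbidden graphs.

\begin{theorem}\label{t:H}
Let $H$ be a graph with $h$ vertices.

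$(a)$ Suppose that deleting some $k\ge1$ vertices of $H$ leaves a forest.
Then every $H$--free graph $G$ satisfies
$$\sur(G)\ge\frac1{96}\sum_{v\in V}\left(\frac{d(v)}h\right)^{1/(k+1)}.$$

$(b)$ Suppose that $H$ contains an odd wheel. Then for every $\delta\in\N$ there is an
$H$--free graph of minimum degree at least $\delta$ for which (\ref{main_upper}) holds.
\end{theorem}

An odd wheel becomes a path after deleting two vertices, so the exact exponent is $1/3$
for each odd wheel. For $H=K_r$ we may take $k=r-2$, and by (\ref{degen}) part $(a)$
contains Theorem~\ref{t:GJS}, with a constant independent of $r$.

\bigskip

Our examples are far from regular and do not contradict (\ref{CK}). The conjecture of
\cite{CKLMST} for $H=K_4$ is therefore not settled here. We also make no claim that
Theorem~\ref{t:H}$(a)$ is sharp for $k\ge3$.

\bigskip
\section{Comparison with the regular case}
\bigskip

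Call $G$ an $(n,d,\lambda)$--graph if it is $d$--regular, has $n$ vertices, and its
adjacency matrix $A$ has norm at most $\lambda$ on the vectors with zero sum.
For such graphs the form $Q_G$ is controlled by the mean value of its argument.

\begin{lemma}\label{l:spectral}
Let $G$ be an $(n,d,\lambda)$--graph and let $x\in\{-1,1\}^V$ have mean value $\mu$. Then
\begin{equation}\label{penalty}
2Q_G(x)\ge n(d\mu^2-\lambda)
\end{equation}
and
\begin{equation}\label{mixing}
\|Ax\|_2^2\le n(d^2\mu^2+\lambda^2).
\end{equation}
\end{lemma}

{\bf Proof.} Write $x=\mu{\bf 1}+x'$. The vectors $x'$ and $Ax'$ are orthogonal to ${\bf 1}$,
and $\|x'\|_2^2\le n$. It remains to note that
$$2Q_G(x)=nd\mu^2+\langle Ax',x'\rangle,\qquad \|Ax\|_2^2=nd^2\mu^2+\|Ax'\|_2^2 \,.$$
$\hfill\Box$

\bigskip

We shall use two known families of graphs. Below, $C_0\ge1$ is an absolute constant.

\begin{lemma}\label{l:Alon}
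For every $t\ge1$ there is a triangle--free $(n,d,C_0\sqrt d)$--graph with
$\max(2,t)\le d\le C_0t$ and $n\le C_0d^{3/2}$.
\end{lemma}
See \cite{Alon_Ramsey}, where such graphs are constructed with $n=2^{3j}$ and
$d=2^{j-1}(2^{j-1}-1)$ for every $j\ge2$ not divisible by $3$.

\begin{lemma}\label{l:LPS}
For every $t\ge1$ and $\ell\in\N$ there is an $(n,d,2\sqrt d)$--graph with
$t\le d\le C_0t$ that has no cycle of length at most $\ell$.
\end{lemma}
Here one takes the non--bipartite Ramanujan graphs of \cite{LPS}. For every prime
$p\equiv1\pmod4$ they have degree $p+1$ and arbitrarily large girth.

\bigskip

By (\ref{sp_Q}) and (\ref{penalty}), the graphs of Lemma~\ref{l:Alon} have surplus
$O(n\sqrt d)$, which is the sharpness of (\ref{Shearer}). This deduction discards the term
$d\mu^2$ in (\ref{penalty}). That term says that an unbalanced cut is expensive, and it is
the basis of the construction in Section~\ref{s:upper}.

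\bigskip
\section{Random hyperplanes, separation, and neighbourhoods in graphs with small surplus}
\bigskip

Throughout this section $G$ is a nonempty graph without isolated vertices.
We distribute its surplus among the vertices as weights, and then show that a vertex of small
weight cannot have many neighbours of small weight.
The first tool is the rounding procedure of Goemans and Williamson \cite{GW}, which was
applied to $H$--free graphs in \cite{CKLMST}, \cite{GJS} and \cite{BJS}.

\begin{lemma}\label{l:GW}
For any unit vectors $\xi_v$, $v\in V$, in a Euclidean space,
$$\sur(G)\ge-\frac1\pi\sum_{uv\in E}\arcsin\langle\xi_u,\xi_v\rangle \,.$$
\end{lemma}
Indeed, a random hyperplane through the origin separates $\xi_u$ from $\xi_v$ with
probability $\frac12-\frac1\pi\arcsin\langle\xi_u,\xi_v\rangle$.

\bigskip

We need this statement in a dual form.

\begin{lemma}\label{l:weights}
There are numbers $D_v\ge1$, $v\in V$, such that
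\begin{equation}\label{sum_D}
\sum_{v\in V}D_v\le12\sur(G)
\end{equation}
and, for every $u\in V$ and every nonnegative $y\in\R^V$ supported on $N(u)$,
\begin{equation}\label{local}
\Big(\sum_v y_v\Big)^2\le4D_u\Big(2Q_G(y)+\sum_vD_vy_v^2\Big).
\end{equation}
\end{lemma}

{\bf Proof.} Write $t_+=\max(t,0)$ and $t_-=\max(-t,0)$. Put $\sigma=\pi\sur(G)$ and
$$\Phi(z)=\sum_{uv\in E}\big((z_uz_v)_--2(z_uz_v)_+\big),\qquad z\in\R^V.$$
Note that $\Phi(tz)=t^2\Phi(z)$. We claim that any vectors $z^1,\dots,z^J\in\R^V$ satisfy
\begin{equation}\label{primal}
\sum_{j=1}^J\Phi(z^j)\le\sigma\max_{v\in V}\sum_{j=1}^J(z^j_v)^2.
\end{equation}
By homogeneity we may assume that the maximum equals $1$. Complete each vector
$(z^1_v,\dots,z^J_v)$ to a unit vector $\xi_v$, using a separate new coordinate for each $v$.
For an edge $uv$ we have $\langle\xi_u,\xi_v\rangle=P-R$, where
$$P=\sum_j(z^j_uz^j_v)_+ \,,\qquad R=\sum_j(z^j_uz^j_v)_- \,.$$
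If $P\le R$, then $\arcsin(P-R)\le P-R$. If $P>R$, then $\arcsin(P-R)\le2(P-R)$.
In both cases $\arcsin(P-R)\le2P-R$. Summing over the edges and applying Lemma~\ref{l:GW},
we obtain (\ref{primal}).

Now let ${\cal C}\subset\R^V$ consist of all finite sums of the vectors
$$\big(\Phi(z)-\sigma z_v^2\big)_{v\in V},\qquad z\in\R^V.$$
This is a convex cone containing $0$. By (\ref{primal}), it does not meet the open positive
orthant. The separation theorem gives a nonzero $w\in\R^V$ such that
$\langle w,c\rangle\le\langle w,b\rangle$ for all $c\in{\cal C}$ and all $b$ with positive
coordinates. Taking $c=0$ we see that $w$ is nonnegative, and letting $b\to0$ we see that
$\langle w,c\rangle\le0$ on ${\cal C}$. Normalize $w$ so that $\sum_vw_v=1$ and put
$D_v=1+\sigma w_v$. Then
\begin{equation}\label{dual}
\Phi(z)\le\sigma\sum_vw_vz_v^2\le\sum_vD_vz_v^2\qquad\mbox{for all } z\in\R^V.
\end{equation}
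By (\ref{trivial}) we have $\sum_vD_v=n+\sigma\le(8+\pi)\sur(G)$, which gives (\ref{sum_D}).

Finally, let $u$ and $y$ be as in the statement, and let $Y=\sum_vy_v$. Apply (\ref{dual}) to
the vector with $z_u=t\ge0$ and $z_v=-y_v$ for $v\ne u$. We get
$$tY-2Q_G(y)\le D_ut^2+\sum_vD_vy_v^2 \,.$$
The choice $t=Y/(2D_u)$ yields (\ref{local}).
$\hfill\Box$

\bigskip

Fix such weights $D_v$. For $k,h\in\N$, say that a set $S\subset V$ has type $(k,h)$ if, for
every clique with $k-1$ vertices in $S$, the common neighbours of this clique in $S$ induce an
$h$--colourable graph. For $k=1$ this means that $S$ itself induces an $h$--colourable graph.
If $k\ge2$, $S$ has type $(k,h)$ and $v\in S$, then $S\cap N(v)$ has type $(k-1,h)$.

The next lemma is proved by induction over neighbourhoods. Without weights, arguments of this
kind go back to the estimates for orthonormal labellings in \cite{Konyagin} and \cite{AK}.

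\begin{lemma}\label{l:nbhd}
Let $u\in V$ and let $S\subset N(u)$ have type $(k,h)$. Then
$$\sum_{v\in S}D_v^{-k}\le8^khD_u \,.$$
\end{lemma}

{\bf Proof.} Put $c_1=4$ and $c_k=8c_{k-1}+4$, so that $c_k=4(8^k-1)/7<8^k$. We prove the
inequality with $c_k$ in place of $8^k$, for all $u$ and $S$ at once.

Let $k=1$ and let $I\subset S$ be a colour class. Take $y_v=1/D_v$ on $I$ and $y_v=0$ elsewhere.
Then $Q_G(y)=0$ and $\sum_vD_vy_v^2=\sum_vy_v$, so (\ref{local}) gives
$\sum_{v\in I}1/D_v\le4D_u$. Adding up the $h$ classes completes this case.

Let $k\ge2$. Take $y_v=D_v^{-k}$ on $S$ and $y_v=0$ elsewhere, and put $Y=\sum_vy_v$.
Since $D_v\ge1$, we have $\sum_vD_vy_v^2\le Y$. To estimate $Q_G(y)$ we count each edge at
an endpoint of smaller weight:
$$Q_G(y)\le\sum_{v\in S}D_v^{-k}\sum_{\substack{w\in S\cap N(v)\\ D_w\ge D_v}}D_w^{-k}
\le\sum_{v\in S}D_v^{-k-1}\sum_{w\in S\cap N(v)}D_w^{-(k-1)}\le c_{k-1}hY .$$
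The last step is the induction hypothesis for the vertex $v$ and the set $S\cap N(v)$.
Now (\ref{local}) gives
$$Y^2\le4D_u(2c_{k-1}h+1)Y\le c_khD_uY,$$
and the lemma follows.
$\hfill\Box$

\bigskip
\section{Upper estimates of $\sur(G)$ for graphs with two levels}\label{s:upper}
\bigskip

Suppose that a vertex is joined to $\delta$ vertices whose signs look random. By choosing its
own sign it gains about $\sqrt\delta$, and this is the source of (\ref{Shearer}). We prevent the
gain by giving the same $\delta$ neighbours to all vertices of a graph $F$. These vertices then
prefer the same sign, while (\ref{penalty}) charges them for agreeing. As in Zykov's
construction \cite{Zykov}, we keep the cliques small by attaching new vertices only to
independent sets.

\begin{lemma}\label{l:construction}
Let $F$ be an $(f,a,\lambda)$--graph with $a,\lambda\ge1$, and let $\delta\in\N$. There is a
graph $G$ with $n\ll af^{5/2}\delta^8$ vertices and minimum degree at least $\delta$ such that
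\begin{equation}\label{sp_constr}
\sur(G)\ll n\left(\lambda+\frac\delta a\right),
\end{equation}
and the neighbourhood of every vertex of $G$ induces a graph of one of two kinds:

$(i)$ a disjoint union of copies of $F$ and isolated vertices;

$(ii)$ the graph induced by the neighbourhood of a vertex in $F$, completely joined to an
independent set.
\end{lemma}

{\bf Proof of Lemma \ref{l:construction}.}
By Lemma~\ref{l:Alon} there is a triangle--free $(L,\D,C_0\sqrt\D)$--graph $\Gamma$ with
$\D\ge2$ and
\begin{equation}\label{Delta}
f\delta^4\le\D\le C_0f\delta^4,\qquad L\le C_0\D^{3/2}.
\end{equation}
Denote its vertex set by $U$ and put
$$M=\left\lfloor\frac{L\D a}{f\delta^2}\right\rfloor .$$
Then
\begin{equation}\label{M}
M\ge L\delta^2,\qquad \frac{Mf\delta^2}a\le L\D\le\frac{2Mf\delta^2}a \,.
\end{equation}
For a vector $x$ and a nonempty set $X$ of its coordinates, let $x(X)$ be the mean value of $x$
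on $X$. We need independent sets on which, on average, no sign vector is much more unbalanced
than it is on $U$.

\begin{lemma}\label{l:sample}
There are independent sets $X_1,\dots,X_M$ of $\Gamma$, not necessarily distinct, each of
size $\delta$, such that for every $x\in\{-1,1\}^U$
\begin{equation}\label{sample}
\frac1M\sum_{j=1}^Mx(X_j)^2\le x(U)^2+\frac{C_0^2+2}\delta \,.
\end{equation}
\end{lemma}

{\bf Proof of Lemma \ref{l:sample}.}
Choose $w\in U$ uniformly at random, and then choose a uniformly random $\delta$--element subset
$X$ of its neighbourhood $N_\Gamma(w)$. This is possible because $\D\ge\delta$. The set $X$ is
independent, since $\Gamma$ has no triangles.

Fix $x$ and put $b_w=x(N_\Gamma(w))$. The average of $x_ux_v$ over pairs of distinct
$u,v\in N_\Gamma(w)$ equals $(\D b_w^2-1)/(\D-1)$, which is at most $b_w^2$. Hence
$\E\,(x(X)^2\mid w)\le b_w^2+1/\delta$. By (\ref{mixing}),
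$$\frac1L\sum_{w\in U}b_w^2\le x(U)^2+\frac{C_0^2}\D \,,$$
and therefore
$$\E\,x(X)^2\le x(U)^2+\frac{C_0^2+1}\delta \,.$$
Sample $X_1,\dots,X_M$ independently from the distribution of $X$. The variables $x(X_j)^2$ take
values in $[0,1]$. By Hoeffding's inequality \cite{Hoeffding} and (\ref{M}), their average
exceeds its expectation by more than $1/\delta$ with probability at most
$$\exp(-2M/\delta^2)\le e^{-2L}<2^{-L}.$$
There are $2^L$ vectors $x$, so some choice of the sets satisfies (\ref{sample}) for all of
them.
$\hfill\Box$

\bigskip

We return to Lemma~\ref{l:construction}. Take the disjoint union of $\Gamma$ and $M$ copies of
$F$, on vertex sets $W_1,\dots,W_M$. For each $j$ join every vertex of $W_j$ to every vertex of
$X_j$. Call the resulting graph $G$. All its degrees are at least $\delta$, and by (\ref{Delta})
and (\ref{M})
$$n=L+Mf\le\frac{2L\D a}{\delta^2}\ll af^{5/2}\delta^8 .$$

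The neighbours of a vertex of $W_j$ are its neighbours in $W_j$ and the independent set $X_j$,
which gives a graph of kind $(ii)$. The neighbourhood of $u\in U$ consists of the independent
set $N_\Gamma(u)$ and of those $W_j$ for which $u\in X_j$. Different sets $W_j$ are not joined
to each other. If $u\in X_j$, then $X_j\cap N_\Gamma(u)=\emptyset$, so there are no edges
between $W_j$ and $N_\Gamma(u)$ either. Thus we get a graph of kind $(i)$.

It remains to estimate the surplus. Let $x$ be any sign vector on the vertices of $G$, and put
$$\mu=x(U),\qquad s_j=x(X_j),\qquad g_j=x(W_j).$$
The edges between $W_j$ and $X_j$ contribute $f\delta g_js_j$ to $Q_G(x)$. Applying
(\ref{penalty}) to $\Gamma$ and to each copy of $F$, we find
$$2Q_G(x)\ge L\D\mu^2-C_0L\sqrt\D+f\sum_{j=1}^M\left(ag_j^2+2\delta g_js_j-\lambda\right).$$
Since $ag^2+2\delta gs\ge-\delta^2s^2/a$ for all real $g$ and $s$, inequality (\ref{sample})
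gives
$$2Q_G(x)\ge\left(L\D-\frac{Mf\delta^2}a\right)\mu^2-C_0L\sqrt\D
-Mf\left(\lambda+(C_0^2+2)\frac\delta a\right).$$
By (\ref{M}), the coefficient of $\mu^2$ is nonnegative. Also $\sqrt\D\ge\delta^2$, whence
$L\sqrt\D\le L\D/\delta^2\le2Mf$. As $Mf\le n$, we conclude that
$$-2Q_G(x)\le n\left(2C_0+\lambda+(C_0^2+2)\frac\delta a\right).$$
In view of (\ref{sp_Q}) and $\lambda\ge1$, this proves (\ref{sp_constr}).
$\hfill\Box$

\begin{note}
If $F$ is $K_r$--free, $r\ge3$, then the graphs of kinds $(i)$ and $(ii)$ are $K_r$--free, so
$G$ is $K_{r+1}$--free. With $\delta=\lceil a\lambda\rceil$ we get $\sur(G)\ll n\lambda$.
Thus, at the cost of one more vertex in the forbidden clique, the minimum degree grows from $a$
to at least $a\lambda$, while the surplus per vertex remains $O(\lambda)$.
\end{note}

\bigskip
\section{Proof of Theorems~\ref{t:main} and~\ref{t:H}}
\bigskip

We begin with Theorem~\ref{t:H}$(a)$. Isolated vertices affect neither side of the inequality,
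so we may assume that $G$ is nonempty and has none. Let $D_v$ be the weights of
Lemma~\ref{l:weights}, and let $T$ be the forest left after deleting $k$ vertices of $H$.

The common neighbourhood of a clique with $k$ vertices in $G$ contains no copy of $T$, for
otherwise $G$ would contain $H$. A graph of minimum degree at least $h$ contains every forest
with at most $h$ vertices, by greedy embedding. Hence every nonempty subgraph of this common
neighbourhood has a vertex of degree less than $h$, and the common neighbourhood is
$h$--colourable. It follows that $N(u)$ has type $(k,h)$ for every $u\in V$.

We apply Lemma~\ref{l:nbhd} with $S=N(u)$ and sum over $u$. Each vertex $v$ is counted $d(v)$
times, so
$$\sum_{v\in V}d(v)D_v^{-k}\le8^kh\sum_{u\in V}D_u \,.$$
By H\"older's inequality and (\ref{sum_D}),
$$\sum_vd(v)^{1/(k+1)}\le\Big(\sum_vd(v)D_v^{-k}\Big)^{1/(k+1)}\Big(\sum_vD_v\Big)^{k/(k+1)}
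\le96\,h^{1/(k+1)}\sur(G).$$
This is part $(a)$. Taking $H=K_4$ and $k=2$, we obtain (\ref{main_lower}).

\bigskip

To prove the second half of Theorem~\ref{t:main}, let $F$ be the graph of Lemma~\ref{l:Alon}
with $t=\delta^{2/3}$. It is a triangle--free $(f,a,\lambda)$--graph with
$$\delta^{2/3}\le a\ll\delta^{2/3},\qquad \lambda=C_0\sqrt a\ll\delta^{1/3},\qquad f\ll\delta .$$
Lemma~\ref{l:construction} gives a graph $G$ of minimum degree at least $\delta$ with
$$n\ll\delta^{2/3+5/2+8}\le\delta^{12},\qquad \sur(G)\ll n(\lambda+\delta/a)\ll n\delta^{1/3}.$$
Since $F$ has no triangles, the graphs of kind $(i)$ have none, and the graphs of kind $(ii)$ are
bipartite. So no neighbourhood in $G$ contains a triangle, that is, $G$ is $K_4$--free.

Finally, let $H$ contain a wheel whose cycle has odd length $\ell\ge3$. We repeat the last
argument, taking $F$ from Lemma~\ref{l:LPS} with $t=\delta^{2/3}$. Again (\ref{sp_constr}) gives
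(\ref{main_upper}). The graphs of kind $(i)$ have no cycle of length $\ell$, and the graphs of
kind $(ii)$ are bipartite. Therefore $G$ does not contain this wheel, and it is $H$--free.
This proves Theorem~\ref{t:H}$(b)$.
$\hfill\Box$

\bigskip

\end{document}
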